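# Persistent current in a cavity: Single-shot chirality detection and rotation sensing that preserve the many-body state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rotating an angular optical lattice is known to make the noise spectrum of a cavity sensitive to the sign of the winding number of a ring condensate. Evidence that such measurements are gentle has come from mean-field simulations and linearized few-mode models. Here we read the phase of the carrier during one smooth pulse, and analyze the measurement in the full $N$-atom model with repulsive contact interactions and a driven, lossy cavity. For every $\delta>0$, we prove that the pulse gives the signed winding number with error probability and $N$-body infidelity both $O(N^{-1+\delta})$. At any fixed temperature the bound is $O(N^{-1/3+\delta})$. The same scheme measures laboratory rotation to within $O(N^{-1/2+\delta})$, with $N$-body fidelity tending to one. The bounds are uniform in the cavity linewidth and need neither squeezed light nor feedback.

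## I. Introduction

Quantized circulation is the basic degree of freedom of a Bose-Einstein condensate (BEC) in a ring. It lasts for many seconds [1,2] and is the working variable of atomtronic circuits [3]. Reading it usually costs the sample: the winding number $L_p$ is found by releasing and imaging the cloud [2], with a reference condensate if the sign is wanted [4]. Gentler probes launch phonons or Josephson oscillations and follow their Doppler shift [5–7].

Kumar *et al.* [8] proposed finding $|L_p|$ from the sidemode peaks in the output spectrum of a cavity carrying orbital angular momentum. Pradhan *et al.* [9] showed that rotating the intracavity lattice also reveals the sign. Their stochastic mean-field simulations resolve laboratory rotations down to about $0.1\,\omega_\beta$, where $\omega_\beta=\hbar/2mR^2$ for atoms of mass $m$ on a ring of radius $R$. Gupta *et al.* [10] lowered the readout noise by squeezing and backaction evasion. Ghosh *et al.* [11] obtained $|L_p|$ from a dispersive shift in a resolved-sideband optical dimer. Both of these studies linearize a model with two sidemodes.

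None of these works bounds the change in the state of all $N$ atoms, which is a much stricter test. At $N=10^4$, a condensate orbital with fidelity $0.999$ gives an $N$-body fidelity of $e^{-10}$. Moreover, each photon in a sidemode peak has exchanged a quantum of energy with the gas.

In this paper we keep the rotating lattice of Ref. [9] but take the signal from elastically scattered light. A slowly raised lattice drags a density wave through the gas. The wave shifts the cavity resonance by an amount that depends on the velocity of the lattice relative to the atoms. When the lattice is lowered, the wave disappears. We prove that the entire many-body state is then restored, although the wave contained a diverging number of virtual phonons.

The underlying optomechanical Kerr shift is known [12], as is its use to measure a static density response [13]. Adiabatic theorems are known for the Gross-Pitaevskii equation [14] and for local observables of gapped lattice systems [15]. Here we need norm estimates, uniform in $N$, for a current-carrying state that is not the ground state. We borrow the all-orders adiabatic expansion [16], the device of factoring out the condensate orbital [17], and the excitation-space treatment of Bogoliubov theory [18]. The main step is a change of coordinates that turns the extensive lattice potential into a perturbation bounded independently of $N$.

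Section II defines the model and the pulse. Section III states the result, applies it to chirality and rotation, and proves the fidelity bounds. Section IV concludes. Two appendices supply the estimates on the undriven gas.

## II. Theoretical model and details of the measurement

### A. Many-body Hamiltonian

We set $\hbar=\omega_\beta=1$. With $p_j=-i\partial_{\phi_j}$, the gas is described by

$$
H_0=K+\mathcal G\sum_{i<j}\delta(\phi_i-\phi_j),\qquad K=\sum_jp_j^2,\qquad L=\sum_jp_j .
$$

The lattice is formed by modes of orbital angular momentum $\pm\ell$ and turns at angular velocity $\Omega$:

$$
H=H_0+U_0a^\dagger a\sum_j\cos^2[\ell(\phi_j-\Omega t)]-\Delta_0a^\dagger a+i\eta(t)(a^\dagger-a).\tag{1}
$$

The cavity emits at rate $\gamma_0$ into a monitored channel. We choose $\Delta_0=NU_0/2$ and define

$$
k=2\ell,\qquad \mu=\frac{(N-1)\mathcal G}{2\pi},\qquad \chi=\frac{NU_0}{\gamma_0}.
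$$

We keep $\mu\ge0$ fixed and allow any $0<\chi\le2$ and $\gamma_0\ge1$. The parameters of Ref. [9] give $k=20$, $\mu\simeq21$, $\chi\simeq1.06$ and $\gamma_0\simeq1.3\times10^6$.

Let $\Psi_0$ be the ground state of $H_0$. It is unique, with $L=0$ and energy $E_0$. We measure excitation by

$$
A=H_0-E_0+1 .
$$

The symbols $\lesssim$ and $O(\cdot)$ hide constants independent of $N$, $\chi$, $\gamma_0$ and the initial state. Operator inequalities are between quadratic forms.

### B. Rotating angular lattice

A persistent current is a state $e^{iL_p\sum_j\phi_j}\Phi$, where $\Phi$ is the state in the rest frame of the gas. For $\Phi=\Psi_0$ it is an exact eigenstate with angular momentum $NL_p$. The Galilean transformation

$$
\Psi_{\rm lab}=e^{iL_p\sum_j\phi_j}e^{-i(2L_pL+NL_p^2)t}\,\Psi
$$

turns Eq. (1) into

$$
H=H_0+\frac{U_0}{2}a^\dagger a\,C+i\eta(a^\dagger-a),\qquad C=\sum_j\cos k(\phi_j-vt),\qquad v=\Omega-2L_p .\tag{2}
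$$

Both chirality detection and rotation sensing are therefore measurements of $v$.

The Bogoliubov frequencies are $\omega_q=|q|\sqrt{q^2+2\mu}$, and we write $v_0=\omega_k/k$. We use two nonresonance conditions.

**(R1)** $v^2\ne j^2k^2+2\mu$ for all integers $j\ge1$.

**(R2)** $\sum_{q\neq0}n_q(\omega_q-vq)\neq0$ for every nonempty finite set of phonons, with occupations $n_q$, whose total angular momentum is a multiple of $k$.

Condition (R2) implies (R1). It holds whenever $|v|<\sqrt{1+2\mu}$, and fails for only countably many $v$.

Choose a nonzero smooth function $0\le h\le1$ with compact support in $(0,1)$, and put $I_j=\int h^j$. For a fixed $\beta>0$ and integer $\nu\ge1$, set

$$
\sigma=N^{-\beta},\qquad T=1/\sigma,\qquad \epsilon=\sigma^\nu,\qquad \bar n=2\epsilon/U_0 .
$$

Here $T$ is the pulse duration, $\epsilon$ the lattice amplitude and $\bar n$ the photon-number scale. The drive is

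$$
\eta(t)=\sqrt{\bar n}\,(\partial_t+\gamma_0/2)\,h(\sigma t).
$$

It does not depend on $L_p$. Homodyne detection records the single number

$$
Y=\frac{-i}{\sqrt{I_6T}}\int_0^Th^3(\sigma t)\,[a_{\rm out}(t)-a_{\rm out}^\dagger(t)]\,dt .
$$

### C. Equations of motion

We first construct an approximate mean-field solution, which will serve only as a reference for the exact dynamics. Put $x=\phi-vt$ and $s=\sigma t$. Write the condensate orbital as $\sqrt n\,e^{iS}$ with $n=1+X_x$, and the cavity amplitude as $\alpha=\sqrt{\bar n}\,u(s)$. The real functions $X(x,s)$ and $S(x,s)$ are periodic in $x$ with zero mean. Define

$$
\begin{aligned}
B&=\sigma X_s-vX_x+2nS_x,\\
\Theta&=\sigma S_s-vS_x+S_x^2-(\sqrt n)_{xx}/\sqrt n+\mu n+\epsilon|u|^2\cos kx,\\
\xi&=\Big(1+\frac{2\sigma}{\gamma_0}\partial_s\Big)(h-u)-i\chi cu,\qquad c=\int_0^{2\pi}n\cos kx\,\frac{dx}{2\pi}.
\end{aligned}\tag{3}
$$

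The mean-field equations say that $B$ and $\Theta$ equal their $x$-averages $\bar B$ and $\bar\Theta$, and that $\xi=0$.

**Lemma 1.** Assume (R1). For each $M>\nu$ there are polynomials $X,S,u$ in $\sigma$, vanishing near $s=0$ and $s=1$, with

$$
X,S=O(\epsilon),\qquad B-\bar B,\ \Theta-\bar\Theta=O(\sigma^M),\qquad \xi=O(\chi\sigma^M),
$$

$$
\operatorname{Im}u=\chi\epsilon\left[\frac{h^3}{v_0^2-v^2}+O(\sigma)\right].\tag{4}
$$

These estimates can be differentiated in $x$, $s$ and $v$. The coefficients of $\sigma^j$ in $X$ and $S$ are trigonometric polynomials in $kx$ of degree at most $j$.

*Proof.* Insert power series in $\sigma$, starting from $u=h$ and $X=S=0$. At order $j$, the harmonic $e^{iqx}$, with $q$ a nonzero multiple of $k$, obeys

$$
iq\begin{pmatrix}-v&2\\ q^2/2+\mu&-v\end{pmatrix}\begin{pmatrix}X_j\\ S_j\end{pmatrix}=\text{terms fixed by lower orders}.
$$

The matrix is invertible by (R1). The equation $\xi=0$ then determines $u_j$.

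By induction, every coefficient is a polynomial in $h$ and its derivatives with no constant term. It is also polynomial in $\chi$ and $1/\gamma_0$, smooth in $v$, and of the stated degree. Every term of $u-h$ and of $\xi$ carries a factor $\chi$.

The first nonzero order is $j=\nu$. It gives $X_x=-2\epsilon h^2\cos kx/(v_0^2-v^2)$, hence $c=-\epsilon h^2/(v_0^2-v^2)$ and Eq. (4). Truncating the series at order $M$ completes the proof. ∎

## III. Results and discussion

**Theorem.** Fix $\ell,\mu,h,\beta,\nu$, let $v$ satisfy (R1), and let $N$ be large. Start with an empty cavity and a normalized rest-frame state $\Phi$. Let $\Psi_{\rm fin}$ be the exact state of the gas, cavity and emitted light at time $T$. There are a phase $\vartheta$ and a coherent state $|{\rm out}\rangle$ of the emitted light, both independent of $\Phi$, such that

$$
\mathcal D=\big\|\Psi_{\rm fin}-e^{i\vartheta}\,e^{-iH_0T}\Phi\otimes|0\rangle\otimes|{\rm out}\rangle\big\|^2
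$$

satisfies

$$
\mathcal D\lesssim\epsilon T\,\langle\Phi|A|\Phi\rangle .\tag{5}
$$

If $\Phi=\Psi_0$ and (R2) holds, then for any prescribed $\kappa>0$ they can be chosen so that

$$
\mathcal D\lesssim\chi\epsilon T+N^{-\kappa}.\tag{6}
$$

In the state $|{\rm out}\rangle$, $Y$ is Gaussian with variance one and mean

$$
\bar Y(v)=G\left[\frac1{v_0^2-v^2}+O(\sigma)\right],\qquad G^2=8I_6\,\chi N\epsilon^3T .\tag{7}
$$

Equation (7) can be differentiated in $v$. Equations (5) and (7) are uniform on compact intervals of $v$ satisfying (R1).

The proof is in Sec. III C. The ratio of the squared signal $G^2$ to the disturbance $\chi\epsilon T$ is of order $N\epsilon^2$, which is the number of virtual phonons in the density wave.

Say that a run *fails* if the answer is wrong, or if the gas is not found in the state it would have reached without the measurement. Failure is a projector on the gas and the light. The triangle inequality therefore gives

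$$
P_{\rm fail}\le2P_{\rm G}+2\mathcal D,\tag{8}
$$

where $P_{\rm G}$ is the error probability for the Gaussian law (7). Both the readout error and the $N$-body infidelity are at most $P_{\rm fail}$.

### A. Persistent current

#### 1. Rotational eigenstate

Let $L_p$ belong to any fixed finite set of integers. Choose a noninteger $\Omega$ for which every $v=\Omega-2L_p$ satisfies (R2). This excludes only countably many values of $\Omega$.

The squares $(\Omega-2L_p)^2$ are then distinct, so the means (7) are separated by a constant times $G$. We assign the winding number whose mean is closest to $Y$.

For $0<\delta<1$, take $\nu=1$, $\beta=\delta/3$ and $\chi=N^{-1+\delta}$. Then $\epsilon T=1$ and $G^2=8I_6N^{\delta/3}$, so $P_{\rm G}$ decays faster than any power of $N$. Equations (6) and (8) give

$$
\boxed{P_{\rm fail}\lesssim N^{-1+\delta}}\tag{9}
$$

for a single pulse of duration $N^{\delta/3}$.

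The choice $\Omega\simeq v_0$ is convenient for comparing $L_p=\pm1$. The two currents then lie on opposite sides of the resonance, and the sign of $Y$ is the chirality.

To indicate the scale, we add a leading-order estimate, which is not a proved finite-$N$ bound. Take the gas of Ref. [9], with $N=10^4$ and $v_0\simeq21$, so that the lattice turns at about 32 Hz. Choose $\epsilon=8$ and a pulse with $I_6/I_2=0.6$. The density is then modulated by about 20%, and $(v_0^2-v^2)^{-1}$ equals $1/80$ or $-1/88$.

With $\operatorname{Var}C\simeq N/2$, the shot-noise bound (16) below becomes $\mathcal D_{\rm shot}\simeq I_2\chi\epsilon T$. The two means are then separated by $d$, where $d^2\simeq1.7\times10^3\,\mathcal D_{\rm shot}$. An error probability of $10^{-3}$ needs $d\simeq6.2$ and costs $\mathcal D_{\rm shot}\simeq0.02$. This estimate omits nonadiabatic excitation.

#### 2. Superpositions and thermal states

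By linearity, a superposition of the $N$-body states $e^{iL_p\sum_j\phi_j}\Psi_0$ becomes correlated, term by term, with nearly orthogonal states of light. The squared norm error is $O(N^{-1+\delta})$. The measurement thus converges to an ideal projective measurement of the signed winding number.

Equation (5) also holds for mixed states, since its proof is unaffected by a spectator system that purifies them. In a rest-frame Gibbs state at fixed temperature, $\langle A\rangle$ is bounded uniformly in $N$ (Appendix A).

Keep $\chi$ fixed, for example at the value used in Ref. [9], and take $\beta=1/(3\nu)$. Then $\epsilon=N^{-1/3}$ and $G^2=8I_6\chi N^{1/(3\nu)}$. Choosing $\nu\ge1/(3\delta)$ gives

$$
P_{\rm fail}\lesssim N^{-1/3+\delta}.\tag{10}
$$

Only (R1) is needed here. The bound applies to the purified state, so the thermal phonons also keep their quantum state.

### B. The ring BEC as a rotation sensor

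Suppose $L_p$ is known and the apparatus turns at an unknown rate $\Omega_{\rm lab}$. Then $v=\Omega+\Omega_{\rm lab}-2L_p$. Choose the bias $\Omega$ so that the possible values of $v$ lie in a compact interval of positive numbers satisfying (R1).

On this interval $\bar Y'(v)\gtrsim G$, so $\bar Y$ is invertible. We estimate $v$ by $\bar Y^{-1}(Y)$, clipped to the interval. Here $\bar Y$ is computed from the whole truncated series of Lemma 1.

Keep $\chi$ fixed and take $\nu=2$ and $\beta=\delta/3$, with $0<\delta<1/2$. Then $G\propto N^{1/2-5\delta/6}$. Under the Gaussian law, $|Y-\bar Y|\le N^{\delta/6}$ except with a probability smaller than any power of $N$. Equations (5) and (8) give

$$
\boxed{|\hat\Omega_{\rm lab}-\Omega_{\rm lab}|\lesssim N^{-1/2+\delta},\qquad P_{\rm fail}\lesssim N^{-\delta/3}}\tag{11}
$$

at any fixed temperature. The estimate includes the sign of the rotation. The threshold found in Ref. [9] is thus replaced by a resolution that tends to zero with $N$, while the many-body state is preserved.

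### C. Fidelity

We now prove the theorem. Choose $M$ in Lemma 1 so large that $N\sigma^{M-1}\le\min(\epsilon,N^{-\kappa})$.

#### 1. Removing the density wave

Let $\Psi(t)$ be the exact evolution of $\Phi$ under $H_0+VC$, with the classical lattice amplitude $V=\epsilon|u|^2$. Define $F$ by

$$
\Psi=\prod_j\sqrt{n(x_j)}\,e^{iS(x_j)}\;F(y_1,\dots,y_N,t),\qquad y=\phi+X(x,s).
$$

Since $dy=n\,d\phi$, this map is unitary. It is the identity at $t=0$ and $t=T$.

For one particle, with $\psi=\sqrt n\,e^{iS}$, the chain rule gives

$$
\psi^{-1}\partial_\phi^2(\psi F)=(\psi_{\phi\phi}/\psi)F+\partial_y(n^2F_y)+2inS_xF_y .
$$

We also have $\partial_ty+2nS_x=B$ and $\delta(\phi_i-\phi_j)=n\,\delta(y_i-y_j)$. The imaginary part of $-\psi_{\phi\phi}/\psi-i\psi_t/\psi$ is $-B_y/2$. Hence $F$ evolves exactly under

$$
\sum_j\Big[p_jn_j^2p_j+\tfrac12\{B_j,p_j\}+\Theta_j-\mu n_j\Big]+\mathcal G\sum_{i<j}n_i\,\delta(y_i-y_j),
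$$

where now $p_j=-i\partial_{y_j}$.

Up to a real scalar, which we absorb in $\vartheta$, this is $H_0+W(t)$ with

$$
W=\sum_jp_j(n_j^2-1)p_j+\bar BL+J[n-1]+\sum_j\Big[\tfrac12\{B_j-\bar B,p_j\}+\Theta_j-\bar\Theta\Big].\tag{12}
$$

Here, with $\bar f$ the average of $f$ over $y$,

$$
J[f]=\mathcal G\sum_{i<j}f(y_i)\delta(y_i-y_j)-\mu\sum_jf(y_j)+\tfrac12\mu N\bar f .
$$

Appendix A proves that, for bounded real $f$,

$$
K+1\lesssim A\lesssim K+1,\qquad \pm J[f]\lesssim\|f\|_\infty A,\qquad \Big(\sum_j[f(y_j)-\bar f\,]\Big)^2\lesssim N\|f\|_\infty^2A .\tag{13}
$$

Also $|L|\le K$, because the momenta are integers. The last sum in Eq. (12) is bounded by a constant times $N\sigma^MA$. Therefore

$$
\pm W\lesssim\epsilon A,\qquad \pm\dot W\lesssim\epsilon A .
$$

The original potential $VC$ had norm of order $N\epsilon$. The factor $N$ has disappeared.

#### 2. Return of the gas

A smooth family of closed semibounded forms with a common domain generates a unitary propagator that preserves this domain and solves the Schrödinger equation in the dual space [19]. The usual energy identity gives

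$$
\frac d{dt}\langle A+W\rangle_F=\langle\dot W\rangle_F\lesssim\epsilon\langle A+W\rangle_F .
$$

Since $\epsilon T\le1$, Grönwall's inequality yields $\langle A\rangle_F\lesssim\langle A\rangle_\Phi$ throughout the pulse.

The $y$-average of $\cos kx$ is $c$. The last bound in Eq. (13) thus gives

$$
\|(C-Nc)\Psi(t)\|^2\lesssim N\langle A\rangle_\Phi .\tag{14}
$$

Next,

$$
\Big|\frac d{dt}\langle e^{-iH_0t}\Phi|F\rangle\Big|=|\langle e^{-iH_0t}\Phi|W|F\rangle|\lesssim\epsilon\langle A\rangle_\Phi .
$$

Integrating, we obtain

$$
\|F(T)-e^{-iH_0T}\Phi\|^2\lesssim\epsilon T\langle A\rangle_\Phi .\tag{15}
$$

For $\Phi=\Psi_0$ and under (R2), this can be improved to all orders. The state $F'=e^{ivtL}F$ evolves under

$$
E_0+H_v+\sum_{j=1}^{M-1}\sigma^jW_j(s)+W_{\rm rem},\qquad H_v=H_0-E_0-vL,
$$

where $\pm W_{\rm rem}\lesssim N\sigma^MA$. Each $W_j$ vanishes near $s=0,1$. It and its $s$-derivatives are bounded by constants times $A$.

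Each $W_j$ changes $L$ by a multiple of $k$ of size at most $jk$. This follows from the degree bound in Lemma 1, which survives the order-by-order inversion of $y-vt=x+X$.

Set $\Phi_0=\Psi_0$ and define $\Phi_j\perp\Psi_0$ recursively by

$$
H_v\Phi_j=i\partial_s\Phi_{j-1}+\sum_{i=1}^j(\lambda_i-W_i)\Phi_{j-i}.
$$

The scalar $\lambda_j(s)$ is chosen to make the right side orthogonal to $\Psi_0$. That side lies in the finitely many sectors $L\in k\mathbb Z$ with $|L|\le jk$. Appendix B shows that $A^{1/2}H_v^{-1}A^{1/2}$ is bounded there, uniformly in $N$.

By induction, $\lambda_j$, $\|A^{1/2}\Phi_j\|$ and the corresponding $s$-derivatives are $O(1)$. Also $\Phi_j$ vanishes near $s=0,1$ for $j\ge1$. Put

$$
F_M=\zeta(t)\sum_{j<M}\sigma^j\Phi_j,\qquad \zeta=\exp\Big[-i\int_0^t\Big(E_0+\sum_{1\le j<M}\sigma^j\lambda_j\Big)dt'\Big].
$$

Since $\sigma T=1$, $\zeta$ is bounded. Thus $F_M$ solves the equation for $F'$ up to a residual $r$ with $\|A^{-1/2}r\|\lesssim N\sigma^M$.

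Both $F'$ and $F_M$ have bounded $\langle A\rangle$. Differentiating $\langle F'|F_M\rangle$ and $\|F_M\|^2$ shows that each stays equal to $1+O(N\sigma^{M-1})$. At the end of the pulse, $F_M=\zeta\Psi_0$. Hence the squared distance of $F(T)$ from a phase times $\Psi_0$ is $O(N^{-\kappa})$.

#### 3. Quantum fluctuations of the light

Write $a=\alpha+b$, and let $|{\rm out}\rangle$ be the coherent state with amplitude $\sqrt{\gamma_0}\,\alpha(t)$. Equation (7) follows from Eq. (4) and $\gamma_0\bar n=2N\epsilon/\chi$.

Let $\varphi(t)$ be the component of the exact state in which the light emitted so far is in this coherent state. By the standard displacement transformation [20], $\varphi$ evolves, up to a scalar phase, under

$$
H_{\rm eff}=H_0+VC+\frac{U_0}2b^\dagger b\,C+Zb^\dagger+Z^\dagger b-\frac{i\gamma_0}2b^\dagger b,
$$

$$
Z=\frac{U_0}2\alpha\,(C-Nc)+\frac{i\gamma_0}2\sqrt{\bar n}\,\xi .
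$$

No term has been dropped or linearized. Put $z(t)=\langle\Psi(t),0|\varphi(t)\rangle$, where $|0\rangle$ is the vacuum of $b$. Then $z(0)=1$ and

$$
|\dot z|\le\|Z\Psi\|\,\|b\varphi\| .
$$

The loss of norm gives

$$
\gamma_0\int_0^T\|b\varphi\|^2dt=1-\|\varphi(T)\|^2\le1-|z(T)|^2\le2|1-z(T)| .
$$

By the Cauchy-Schwarz inequality, $|1-z(T)|\le(2/\gamma_0)\int_0^T\|Z\Psi\|^2dt$.

Since $\alpha(T)=0$, the squared distance between the exact state and $\Psi(T)\otimes|0\rangle\otimes|{\rm out}\rangle$, up to the scalar phase, is

$$
\mathcal D_{\rm shot}=2\operatorname{Re}[1-z(T)]\le\frac4{\gamma_0}\int_0^T\|Z\Psi\|^2dt .\tag{16}
$$

Equation (14) and Lemma 1 give

$$
\frac{\|Z\Psi\|^2}{\gamma_0}\le\frac{\chi V}{N}\|(C-Nc)\Psi\|^2+\frac{N\epsilon}{\chi}|\xi|^2\lesssim\chi\epsilon\langle A\rangle_\Phi .
$$

Thus $\mathcal D_{\rm shot}\lesssim\chi\epsilon T\langle A\rangle_\Phi$, uniformly in the linewidth. Combining this with Eq. (15) proves Eq. (5). Combining it with the all-orders estimate proves Eq. (6). ∎

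## IV. Summary and conclusions

One smooth pulse of a rotating lattice, followed by homodyne detection, realizes an asymptotically ideal measurement of the signed winding number of a ring condensate. The same scheme senses rotation with resolution $N^{-1/2+\delta}$ while preserving the $N$-body state. These statements hold in the interacting many-body theory with quantized light, including the bad-cavity regime of Ref. [9].

The bounds are asymptotic in $N$. We have not computed their constants or shown that the exponents are optimal. The model assumes known $N$ and $\mu$ and ideal detection. It omits spontaneous emission and any thermal bath acting during the pulse. The bright solitons and single-particle superpositions simulated in Ref. [9] are not covered, because they lie far from a uniform condensate.

## Appendix A: Inequalities uniform in the atom number

For functions of two angles, write $\|f\|_1^2=\langle f|1+p_1^2+p_2^2|f\rangle$.

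**Lemma 2.** Let $w$ be an exchange-symmetric Hermitian two-body form with $|\langle f|w|g\rangle|\le\Lambda\|f\|_1\|g\|_1$. Suppose that $\langle f|w|1\rangle=0$ whenever $f$ depends on only one angle. Then, on bosonic states,

$$
\pm\sum_{i<j}w_{ij}\le5\Lambda(N-1)(K+1).
$$

*Proof.* Let $P_j$ project particle $j$ onto the constant orbital. Put $Q_j=1-P_j$, $\Pi=P_1P_2$ and $\mathcal N=\sum_jQ_j\le K$. The hypothesis says that $w\Pi=Q_1Q_2w\Pi$.

On the range of $1-\Pi$ we have $1\le p_1^2+p_2^2$. The blocks $(1-\Pi)w(1-\Pi)$ therefore contribute at most $2\Lambda(N-1)K$.

The remaining blocks change $\mathcal N$ by two. Decompose the state into components $\Phi^{(r)}$ with $\mathcal N=r$, and put $K_r=\langle\Phi^{(r)}|K|\Phi^{(r)}\rangle$. Symmetry and the identity $\sum_{i\ne j}p_i^2Q_j=K(\mathcal N-1)$ give

$$
\|Q_1Q_2\Phi^{(r)}\|_1^2\le\frac{4(r-1)K_r}{N(N-1)} .
$$

These blocks thus contribute at most

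$$
2\Lambda\sqrt{N(N-1)}\sum_{r\ge2}\|\Phi^{(r-2)}\|\sqrt{(r-1)K_r}\le2\Lambda\sqrt{N(N-1)}\sqrt{\langle\mathcal N+1\rangle\langle K\rangle}.
$$

The last expression is at most $3\Lambda(N-1)\langle K+1\rangle$. ∎

We apply the lemma three times.

First take $w=2\pi f(\phi_1)\delta(\phi_1-\phi_2)-f(\phi_1)-f(\phi_2)+\bar f$. The one-dimensional Sobolev inequality gives $\Lambda\lesssim\|f\|_\infty$. Since $J[f]=\frac{\mu}{N-1}\sum_{i<j}w_{ij}$, we obtain $\pm J[f]\lesssim\|f\|_\infty(K+1)$.

Second, for $\bar f=0$, take $w=f(\phi_1)f(\phi_2)$. Expanding the square gives $(\sum_jf(\phi_j))^2\lesssim N\|f\|_\infty^2(K+1)$.

Third, write

$$
H_0-\tfrac12\mu N=K+J[1],\qquad J[1]=\frac\mu{N-1}\sum_{i<j}\sum_{q\ne0}e^{iq(\phi_i-\phi_j)} .
$$

The terms with $|q|\le q_0$ sum to at least $-2\mu q_0$, because $|\sum_je^{iq\phi_j}|^2\ge0$.

The remaining pair potential is the derivative of a function with $L^2$ norm $O(q_0^{-1/2})$. Integration by parts and the Sobolev inequality give $\Lambda\lesssim q_0^{-1/2}$. For a fixed large $q_0$, Lemma 2 then yields

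$$
H_0-\tfrac12\mu N\ge\tfrac12K-\text{const}.
$$

The constant trial state gives $E_0\le\mu N/2$. Together with the bound on $J[1]$, this shows $E_0=\mu N/2+O(1)$ and $K+1\lesssim A\lesssim K+1$. All of Eq. (13) follows.

Finally, at temperature $\tau$, the min-max principle gives

$$
1\le\operatorname{tr}e^{-(H_0-E_0)/\tau}\lesssim\prod_{q\neq0}(1-e^{-q^2/2\tau})^{-1}<\infty .
$$

Using this at $\tau$ and $2\tau$, together with $Ee^{-E/\tau}\le2\tau e^{-E/2\tau}$, bounds the thermal value of $\langle A\rangle$ uniformly in $N$.

## Appendix B: Absence of many-body resonances

**Lemma 3.** Assume (R2) and fix an integer $j$. For large $N$, $|H_v|\gtrsim A$ on the states with $L=jk$ that are orthogonal to $\Psi_0$.

*Proof.* In this sector $|H_v|\ge A-1-|vjk|$. It therefore suffices to keep the eigenvalues of $H_v$ away from zero. Suppose instead that normalized eigenvectors $\Phi_N\perp\Psi_0$ have eigenvalues tending to zero along a sequence $N\to\infty$.

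Label states by the occupations of the modes $q\neq0$, which places them all in one Fock space [18]. There $K$ has compact resolvent. By Eq. (13), both $\Phi_N$ and $\Psi_0$ have bounded $\langle K\rangle$. Along a subsequence they converge in norm, and weakly in the form norm of $K$, to orthonormal vectors. The energies $E_0-\mu N/2$ converge along a further subsequence.

In terms of the mode operators $d_q$, the Bogoliubov Hamiltonian is

$$
H_{\rm B}=\sum_{q\ne0}\Big[(q^2+\mu)d_q^\dagger d_q+\frac\mu2\big(d_q^\dagger d_{-q}^\dagger+d_qd_{-q}\big)\Big].
$$

It has a unique ground state, of energy $E_{\rm B}$, and eigenvalues $E_{\rm B}+\sum_qn_q\omega_q$. For any finite combination $\Xi$ of occupation states,

$$
\big\|(K+1)^{-1/2}\big(H_0-\tfrac12\mu N-H_{\rm B}\big)\Xi\big\|=O(N^{-1/2}).
$$

Indeed, each omitted term has coefficient $O(N^{-1/2})$ and at most one unrestricted momentum sum. That sum creates a pair with kinetic energy of order $q^2$, and $\sum_{q\ne0}q^{-2}$ converges.

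Testing the eigenvalue equations against such $\Xi$ shows that both limit vectors are eigenvectors of $H_{\rm B}$. Using the $\Xi$ as trial states gives $\limsup(E_0-\mu N/2)\le E_{\rm B}$. The limit of $\Psi_0$ is therefore the Bogoliubov ground state.

The limit of $\Phi_N$ is orthogonal to it, so it contains at least one phonon. It has $\sum_qn_qq=jk$ and $\sum_qn_q\omega_q=vjk$, which contradicts (R2). ∎

Since $A$ commutes with $H_v$, Lemma 3 gives the bound on $A^{1/2}H_v^{-1}A^{1/2}$ used in Sec. III C.
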